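\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}[theorem]{Assumptions}

\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\be{\bar\epsilon}
\def\bo{\bar\omega}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{An optimal two-moment criterion for ballistic RWRE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random environment, ballistic behavior, condition (T), Kalikow's drift, Harnack inequality.}
\subjclass[2020]{60K37, 82D30, 82C41.}

\begin{abstract}
Consider a random walk on $\Z^d$, $d\ge2$, in an elliptic i.i.d.\ environment with standard deviation $\sigma$, whose mean is at distance $\be$ from the simple symmetric random walk. We prove that Sznitman's condition (T) holds as soon as the average local drift exceeds $C\sigma^2(\be+\sigma^2)$. In every dimension this is optimal up to the value of $C$: below the threshold, the walk can be ballistic in the opposite direction. The result improves the criteria of Sznitman, Ram\'irez--Saglietti and Fukushima--Ram\'irez, and it requires neither uniformly small disorder nor uniform ellipticity. The underlying estimate holds for independent environments which need not be elliptic or identically distributed.
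\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
In dimensions $d\ge2$, no explicit description is known of the one-site laws for which a random walk in a random environment (RWRE) is ballistic. According to the recent preprint \cite{OAI}, which we do not use, directional transience implies ballisticity in uniformly elliptic i.i.d.\ environments. This still leaves the problem of deciding which laws are directionally transient.

The basic test case is a perturbation of the simple symmetric random walk. How large must the average local drift be in order to prevail over the disorder? It is not enough that it be nonzero \cite{BSZ03}. Kalikow's condition \cite{K81} gives a first answer, which Sznitman \cite{Sz03} improved for $d\ge3$. Ram\'irez and Saglietti \cite{RS}, and then Fukushima and Ram\'irez \cite{FR}, refined his criterion by bringing in moments of the environment. These three works rest on deterministic Green's function estimates, and therefore need the perturbation to be small in $L^\infty$. The problem of treating perturbations which are only stochastically small is raised in \cite[Section 4]{FR}.

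In this article we find the order of the threshold for all $d\ge2$, in terms of the mean and the variance of the environment alone.

\subsection{The model}
Let $d\ge2$, let $V$ be the set of unit vectors of $\Z^d$, and let $|\cdot|$ be the Euclidean norm on $\R^d$ or $\R^V$. An \emph{environment} $\omega$ assigns to each $x\in\Z^d$ a probability vector $\omega(x)=(\omega(x,e))_{e\in V}$. Under the \emph{quenched law} $P_{x,\omega}$, the Markov chain $X$ starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. If $\omega$ has law $\PP$, the \emph{annealed law} is $P_x:=\E P_{x,\omega}$. The environment is \emph{elliptic} if all $\omega(x,e)$ are positive, and \emph{uniformly elliptic} if they are bounded below by a positive constant. We write
\[
\omega_0:=\Big(\frac1{2d},\dots,\frac1{2d}\Big),\qquad \bo(x):=\E\,\omega(x),\qquad \delta(x):=\omega(x)-\bo(x).
\]

\begin{assump}\label{assump} We assume throughout that:
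\begin{enumerate}
\item[A1.] The vectors $\omega(x)$, $x\in\Z^d$, are independent.
\item[A2.] The mean environment satisfies $\be:=4d\sup_{x,e}|\bo(x,e)-\frac1{2d}|\le1$.
\end{enumerate}
\end{assump}

The walk is \emph{transient in direction} $\ell\in S^{d-1}$ if $X_n\cdot\ell\to\infty$ $P_0$-a.s., and \emph{ballistic} in that direction if $\liminf X_n\cdot\ell/n>0$ $P_0$-a.s. Condition (T) is recalled in Section \ref{sec:bal}.

\subsection{Main results}
Let $\vec d(x):=\sum_e\omega(x,e)e$ be the local drift, and set
\[
\lambda(\ell):=\inf_x\E\,\vec d(x)\cdot\ell,\qquad \lambda_*:=\sup_x|\E\,\vec d(x)|,\qquad \sigma^2:=\sup_x\E|\delta(x)|^2 .
\]
The earlier criteria concern i.i.d.\ environments for which $\epsilon:=4d\max_e\|\omega(0,e)-\frac1{2d}\|_\infty$ is small. With $\lambda=\lambda(e_1)$, and with $\eta>0$ and $q\ge144d^2$ fixed, each of the following implies ballisticity in direction $e_1$:
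\begin{itemize}
\item $\lambda\ge\epsilon^{2.5-\eta}$ if $d=3$, or $\lambda\ge\epsilon^{3-\eta}$ if $d\ge4$ \cite{Sz03};
\item $\lambda\ge\sigma\epsilon^{1.5-\eta}$ if $d=3$, or $\lambda>4d\sigma^2(1+9\epsilon)$ if $d\ge2$ \cite{RS};
\item $\lambda\ge\sqrt q\,\big(\sum_e\E\,\delta(0,e)^{2q}\big)^{1/(2q)}\epsilon^{2-1/\sqrt q}$ if $d\ge4$ \cite{FR}.
\end{itemize}
Our threshold does not involve $\epsilon$. It is
\[
\Lambda:=\begin{cases}\sigma^2(\be+\sigma^2)&\text{if }d\ge3,\\[2pt]
\sigma^2\big(\be+\sigma^2+\lambda_*\log(1/\lambda_*)\big)&\text{if }d=2.\end{cases}
\]

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is $C_1=C_1(d)$ such that, if Assumptions \ref{assump} hold and $\lambda(\ell)>C_1\Lambda$, then for some $\theta>0$
\begin{equation}\label{eq:main}
E_0\Big[\sup_{n\ge0}e^{-\theta X_n\cdot\ell}\Big]<\infty .
\end{equation}
If the environment is also elliptic, then $X$ is transient in direction $\ell$ and satisfies condition (T) in that direction.
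\end{theorem}

For i.i.d.\ environments, the logarithm disappears in the direction of the average drift.

\begin{cor}\label{cor}
For every $d\ge2$ there is $C_2=C_2(d)$ such that every elliptic i.i.d.\ environment with $\be\le1$ and
\[
|\E\,\vec d(0)|>C_2\,\sigma^2(\be+\sigma^2)
\]
satisfies (T) in the direction of $\E\,\vec d(0)$. The walk is ballistic in this direction if the environment is uniformly elliptic, with any constant, or more generally if it satisfies condition $(E')_1$ of Section \ref{sec:bal}.
\end{cor}

Some extra condition is needed for positive speed, since two neighboring sites of an elliptic environment can form a trap with infinite mean exit time; see \cite{BRS}.

Since $\be\le\epsilon$ and $\sigma\le\epsilon$, for small $\epsilon$ we have $\Lambda\le2\sigma^2\epsilon$ if $d\ge3$, and $\Lambda\le C\sigma^2\epsilon\log(1/\epsilon)$ if $d=2$. Theorem \ref{thm:main} therefore improves each of the criteria listed above. If the mean environment is $\omega_0$ plus a drift $\lambda e_1$, as in the examples of \cite{Sz03,RS,FR}, our condition reduces to $\lambda>C\sigma^4$. By contrast, Kalikow's condition can fail as soon as $\lambda<c\sigma^2$ \cite[Theorem 5]{RS}.

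Strong but rare disorder is covered as well. Start from the homogeneous walk with drift $\lambda e_1$, where $\lambda\le\frac1{2d}$, and resample each site with probability $q$ from an arbitrary elliptic law with mean $\omega_0$. Then $\epsilon$ need not be small, but (T) holds when $\lambda>Cq^2$.

Our second result shows that every term of $\Lambda$ is needed.

\begin{theorem}\label{thm:sharp}
For every $d\ge2$ there is $c>0$ with the following property. For all sufficiently small $\sigma,\alpha>0$, in each of the cases below there is a uniformly elliptic i.i.d.\ environment with standard deviation $\sigma$ and the stated parameters, which satisfies (T) and is ballistic in direction $-e_1$.
\begin{enumerate}
\item[(a)] If $\alpha\ge\sigma^4$: $\ \be\le\alpha$ and $\E\,\vec d(0)=c\,\sigma^2(\alpha+\sigma^2)\,e_1$.
\item[(b)] If $d=2$ and $\alpha\ge\sigma^2$: $\ \be\le4\alpha$ and $\E\,\vec d(0)=c\,\sigma^2\alpha\log(1/\alpha)\,e_1+\alpha e_2$.
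\end{enumerate}
\end{theorem}

Walks whose velocity opposes the average drift were first constructed, in high dimensions, in \cite{BSZ03}.

Like Kalikow \cite{K81}, we weight the local drift at $y$ by the expected number of visits to $y$. The counterexamples to Kalikow's condition in \cite{Sz03,RS} come from sites at the boundary of a domain. We work in the whole lattice, as Sabot \cite{Sa04} did with a killed walk, and we count only the visits to suitably regular sites. At such sites the weighted drift equals the average drift up to $O(\Lambda)$. Proving this requires Green's function estimates at scale $(\be+\sigma^2)^{-1}$, which can be much larger than $\epsilon^{-1}$. We obtain them by switching on the disorder one site at a time. A Peierls argument then shows that the remaining sites have a negligible effect.

The use of variance-sensitive martingale inequalities in this problem comes from \cite{RS}. Replacing one site at a time is Lindeberg's device, and stopped martingales of a similar kind appear in \cite{KS16}. Deriving a Harnack inequality from Green's function bounds by balayage is classical; see \cite{GT01}. The term of order $\sigma^4$ corresponds to the fourth order of formal weak disorder expansions such as that of \cite{DL83}.

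Section \ref{sec:prelim} collects notation and known facts. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:main}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
Constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $d$. We write $B(x,t)$ and $Q(x,t)$ for the closed balls of $\Z^d$ in the Euclidean and supremum norms, and $B_t:=B(0,t)$. For $B\subset\Z^d$, $\partial B$ is the outer boundary, $T_B$ the exit time and $H_B$ the hitting time (both possibly zero). The weight $W(x):=(1+|x|)^{1-d}$ satisfies
\begin{equation}\label{eq:W}
W(x-z)W(z-w)\lesssim W(x-w)\,[W(x-z)+W(z-w)].
\end{equation}
For $R\ge2$ we have $\sum_{B_R}W\lesssim R$ and $\sum_{B_R}W^2\lesssim l_R$, where $l_R:=\log R$ if $d=2$ and $l_R:=1$ if $d\ge3$. Also $\sum_{\Z^d}W^3<\infty$.

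Paths and connectedness refer to nearest neighbors. Two sites at supremum distance $1$ are \emph{$*$-adjacent}. We use the following form of a theorem of Kesten, proved in \cite{Ti13}.

\begin{lemma}\label{lem:timar}
Let $F\subset\Z^d$ be finite and $*$-connected. In each connected component of $\Z^d\setminus F$, the sites which are $*$-adjacent to $F$ form a connected set.
\end{lemma}

For the infinite component, we call this set the \emph{shell} of $F$. Every path from $F$ to the infinite component meets the shell.

We also use Freedman's inequality \cite[Theorem 1.6]{Fr75}. If a martingale $M$ starts at $0$, has increments bounded by $h$, and has predictable quadratic variation at most $v$, then
\begin{equation}\label{eq:freedman}
\PP\big(\sup_n|M_n|\ge jh\big)\le2\Big(\frac{3v}{jh^2}\Big)^{j},\qquad j>0.
\end{equation}

\subsection{Green's functions and potential kernels}
Put $\nabla h(x):=(h(x+e)-h(x))_{e\in V}$ and $Lh(x):=\omega(x)\cdot\nabla h(x)$. A function is \emph{harmonic} where $Lh=0$. Let $L_0$ be the generator of the simple random walk, and let $\one:=(1,\dots,1)\in\R^V$. Note that $\delta(x)\cdot\one=0$.

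The potential kernel $a$ of the simple random walk satisfies $L_0a=1_{\{0\}}$, $a(0)=0$, $\nabla a(0)=\one$ and
\begin{equation}\label{eq:a}
a(x)=\Phi(|x|)+O(|x|^{-d}),\qquad \Phi'(t)=c_dt^{1-d},\quad c_d>0;
\end{equation}
see \cite[Theorems 4.3.1 and 4.4.4]{LL10}. Hence $|\nabla a|\lesssim W$, and the second differences of $a$ are $O((1+|x|)^{-d})$. Write $a_w:=a(\cdot-w)$.

Let $\mathcal V$ be the linear span of the constants and the $a_w$. It contains all finitely supported functions. Consider an elliptic environment equal to $\omega_0$ off a finite set $F$. Every $h\in\mathcal V$ has a limit in $[-\infty,\infty]$ at infinity, so by the maximum principle $Lh=0$ only if $h$ is constant. By counting dimensions, $L$ maps the span of $(a_w)_{w\in F}$ bijectively onto $\R^F$. As $F$ can be enlarged, there are \emph{kernels} $A_w\in\mathcal V$, unique up to constants, with $LA_w=1_{\{w\}}$. Moreover,
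\begin{equation}\label{eq:rep}
h=\sum_zLh(z)\,A_z+\text{const}\qquad\text{for all }h\in\mathcal V .
\end{equation}

For an elliptic environment in which the walk is transient, let $G(x,w)$ be the expected number of visits to $w$ starting from $x$, and put
\[
K_w(x):=G(w,w)-G(x,w)\ge0,\qquad b(w):=\nabla K_w(w).
\]
Then $LK_w=1_{\{w\}}$, so $\omega(w)\cdot b(w)=1$. In particular, the entries of $b(w)$ lie in $[0,4d]$ when $\omega(w)=\bo(w)$. For finite $B$ and $x,w\in B$, the Green's function of the walk killed on leaving $B$ is
\begin{equation}\label{eq:GB}
G_B(x,w)=E_{x,\omega}\big[K_w(X_{T_B})\big]-K_w(x).
\end{equation}
The same identity holds with $A_w$ in place of $K_w$.

If $\omega(z)$ is replaced by another elliptic vector $\omega(z)+\delta$, the resolvent identity shows that the new quantities are
\begin{equation}\label{eq:rank}
\begin{gathered}
G'(x,w)=G(x,w)+\chi\,G(x,z),\qquad \nabla K'_w=\nabla K_w+\chi\nabla K_z,\\
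\text{where}\quad\chi:=-\frac{\delta\cdot\nabla K_w(z)}{1+\delta\cdot\nabla K_z(z)}.
\end{gathered}
\end{equation}
In particular, $G'(x,z)=G(x,z)/(1+\delta\cdot b(z))$. By \eqref{eq:rep}, the formula for $\nabla K'_w$ also holds with $A$ in place of $K$ throughout.

\subsection{Ballisticity conditions}\label{sec:bal}
Condition (T) holds in direction $\ell$ if, for all $\ell'$ near $\ell$ and all $u>0$, the $P_0$-probability of leaving the slab $\{-ut<x\cdot\ell'<t\}$ through its back side decays exponentially in $t$ \cite{Sz01}. This is the case if \eqref{eq:main} holds for all directions near $\ell$.

An i.i.d.\ environment satisfies $(E')_1$ if there are $\alpha_e>0$ such that
\[
2\sum_e\alpha_e-\max_e(\alpha_e+\alpha_{-e})>1\qquad\text{and}\qquad\E\prod_e\omega(0,e)^{-\alpha_e}<\infty .
\]
Uniform ellipticity implies $(E')_1$. Rotate the box $(-t,t)\times(-t^3,t^3)^{d-1}$ so that its first axis is $\ell$. By \cite[Theorem 2]{BRS}, under $(E')_1$ the walk is ballistic in direction $\ell$ if, for all large $t$, it leaves this box other than through the front side with probability at most $t^{-15d-5}$. For large $t$, such an exit forces $\inf_nX_n\cdot\ell'\le-t$ for one of finitely many fixed directions $\ell'$, which can be chosen arbitrarily close to $\ell$. So this hypothesis also follows from \eqref{eq:main} for all directions near $\ell$.

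\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $k:=30d$. We use large constants $N$, $s_0:=N^{2k+4}$, $s_1$, $s_2$, and small constants $\tau_0\le\frac1{8d}$ and $c_0$. They are chosen in this order and depend only on $d$.

Fix $\tau\in(0,\tau_0]$ and call $x$ a \emph{defect} if $|\delta(x)|>\tau$. At all other sites $\omega(x,e)\ge\frac1{8d}$. Let $p\le\sigma^2/\tau^2$ be an upper bound for the probability that any given site is a defect. Until Section \ref{sec:concl}, $\sigma$, $\be$ and $\lambda_*$ are likewise used only as upper bounds.

We assume that $0<\sigma\le\sigma_0(d,\tau)$, and we fix an integer $R$ with $R_0(d,\tau)\le R\le\sigma^{-9/4}$. Here $R_0$ is a sufficiently large integer and $\sigma_0$ is sufficiently small. We suppose that we are in one of two cases:
\[
\text{(S1)}\quad R(\lambda_*+p+\tau\sigma^2)+\be\log R\le c_0;\qquad\qquad\text{(S2)}\quad\tau=\tau_0\text{ and }R=R_0 .
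\]
Case (S2) serves only to cover values of $\be$ which are not small. Put $r:=R/1000$. We take $R_0$ so large that $r\ge10s_2$.

\subsection{Good sites}
A set $D\subset B(y,R)$ is \emph{$k$-sparse} if, for each $x\in B(y,2R)$, one can delete at most $k$ of its points so that the others satisfy
\[
\sum_zW(x-z)<(1+s_2)^{1-d}.
\]
It then has at most $k$ points in any ball of radius $s_2$.

Let $\omega^\circ$ equal $\bo$ at the defects in $B(y,R)$, $\omega$ on the rest of $B(y,R)$, and $\omega_0$ elsewhere. Let $A^\circ_w$ be its kernels. In case (S1), we call $y$ \emph{good} if the defects in $B(y,R)$ form a $k$-sparse set and
\begin{equation}\label{eq:good}
|\nabla(A_w^\circ-a_w)(x)|\le N^{-1}W(x-w)\qquad\text{for all }x,w\in B(y,2R).
\end{equation}
In case (S2), we call $y$ good if $B(y,R)$ contains at most $k$ defects. In both cases goodness depends only on the environment in $B(y,R)$.

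\begin{proposition}\label{prop:prob}
Each site is good with probability at least $1-\sigma^{20d}$.
\end{proposition}

\begin{proof}
Take $y=0$. In case (S2) the probability of failure is at most $(CR^dp)^{k+1}$, so assume (S1).

\emph{Step 1: sparsity.} Fix $x\in B_{2R}$. The ball $B(x,\sigma^{-1/d})$ contains more than $k$ defects with probability at most $(Cp/\sigma)^{k+1}\le\sigma^k$. Let $Y$ be the sum of $W(x-z)$ over the defects $z\in B_R$ outside this ball. It is a sum of independent terms bounded by $\sigma^{1/2}$, and $\E Y\lesssim Rp\le c_0$. Hence $\E\exp(\sigma^{-1/2}Y)\le\exp(Cc_0\sigma^{-1/2})$. For small $c_0$ this gives $\PP(Y\ge(1+s_2)^{1-d})\le\exp(-c\sigma^{-1/2})$. By a union bound over $x$, sparsity fails with probability at most $\sigma^{21d}$.

\emph{Step 2: the averaged environment.} Let $\hat\omega:=\E\,\omega^\circ$, with kernels $\hat A_w$. On $B_R$ we have $\hat\omega=\bo+O(p)$. By \eqref{eq:rep},
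\begin{equation}\label{eq:born}
\nabla\hat A_w=\nabla a_w-\sum_{z\in B_R}\big[(\hat\omega(z)-\omega_0)\cdot\nabla a_w(z)\big]\nabla\hat A_z .
\end{equation}
Split $\hat\omega(z)-\omega_0$ into its odd and even parts under $e\mapsto-e$. The even part acts through second differences of $a_w$, so the bracket is
\[
O\big((\lambda_*+p)W(z-w)+(\be+p)(1+|z-w|)^{-d}\big).
\]
For $x,w\in B_{2R}$, its absolute value, summed over $z$ against $W(x-z)$, is at most $C\eta W(x-w)$, where $\eta:=(\lambda_*+p)R+\be\log R\le c_0$. Thus the maximum of $|\nabla\hat A_w(x)|/W(x-w)$ over $x,w\in B_{2R}$ is at most $C$ plus $Cc_0$ times itself. It is therefore bounded, and \eqref{eq:born} gives
\begin{equation}\label{eq:det}
|\nabla(\hat A_w-a_w)(x)|\lesssim\eta W(x-w),\qquad|\nabla\hat A_w(w)-\one|\lesssim\be+(\lambda_*+p)l_R .
\end{equation}

\emph{Step 3: switching on the disorder.} Replace $\hat\omega(z)$ by $\omega^\circ(z)$ at the sites $z\in B_R$, one at a time in a fixed order. Stop as soon as the current kernels $A_w$ violate the bound in \eqref{eq:good}. By \eqref{eq:det}, they satisfy it initially.

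The increment $\delta=\omega^\circ(z)-\hat\omega(z)$ is centered and independent of the past, with $|\delta|\le2\tau$ and $\E|\delta|^2\le\sigma^2$. By \eqref{eq:rank}, it changes $\nabla A_w(x)$ by $\chi\nabla A_z(x)$, where $|\chi|\lesssim|\delta|W(z-w)$. Since $\chi\,(1+\delta\cdot(\nabla A_z(z)-\one))$ is linear in $\delta$, the conditional mean of $\chi$ is
\begin{equation}\label{eq:comp}
O\big(\sigma^2\,|\nabla A_z(z)-\one|\,W(z-w)\big).
\end{equation}
Consider a coordinate of the stopped process $\nabla A_w(x)/W(x-w)$. By \eqref{eq:W}, its martingale part has increments $O(\tau)$ and predictable quadratic variation $O(\sigma^2\log R)$. Apply \eqref{eq:freedman} with $j=30d$, and take a union bound over $x,w\in B_{2R}$. With probability at least $1-\sigma^{21d}$, all these martingales are $O(\tau)$ at all times. We work on this event.

First take $x=w$. By \eqref{eq:det} and \eqref{eq:comp}, up to and including the stopping time,
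\[
|\nabla A_w(w)-\one|\lesssim\be+(\lambda_*+p)\log R+\tau+\sigma^2\log R\lesssim\tau .
\]
The last step uses (S1), $R\ge R_0(d,\tau)$ and $\sigma\le\sigma_0(d,\tau)$. Inserting this in \eqref{eq:comp}, we find at the same times, for all $x,w\in B_{2R}$,
\[
|\nabla(A_w-a_w)(x)|\lesssim(c_0+\tau+\sigma^2\tau R)\,W(x-w)\lesssim(c_0+\tau_0)\,W(x-w).
\]
If $c_0$ and $\tau_0$ are small, the process is never stopped, and \eqref{eq:good} holds.
\end{proof}

\subsection{Estimates around a good site}
Defects can form arbitrarily strong traps. We measure their strength by
\[
\Theta_z:=G_{B(z,s_0)}(z,z)\ge1 .
\]
Call $z$ \emph{tame} if $B(z,s_0)$ contains at most one defect, and \emph{clear} if $B(z,s_1)$ contains none. If $z$ is tame, then $\Theta_z\lesssim1$. Indeed, if $z$ is the defect, the walk can continue in a straight line after its first step, and otherwise it can follow a ray which avoids the defect.

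Taking $s_2$ large in terms of $k$ and $s_1$, we have the following for any $(k+1)$-sparse set $D$:
\begin{equation}\label{eq:diam}
\text{a connected set within distance $s_1+1$ of $D$ has diameter at most $s_2/2$.}
\end{equation}
In particular, $B(y,r/4)$ contains a clear site whenever $y$ is good.

\begin{proposition}\label{prop:local}
Let $\omega$ be elliptic and transient, and let $y$ be good.
\begin{enumerate}
\item[(i)] If $x\in B(y,R/2)$ and $h\ge0$ is harmonic in $B(x,11r)$, then $\max_{B(x,r)}h\lesssim\min_{B(x,r)}h$.
\item[(ii)] If $x\in B(y,r)$ and $w\in B(y,r/2)$, then $|\nabla K_w(x)|\lesssim\Theta_wW(x-w)$. This also holds in every elliptic environment which differs from $\omega$ at one site.
\item[(iii)] For such $x$ and $w$, $G_{B(y,20r)}(x,w)\lesssim\Theta_wRW(x-w)$. If $w$ is clear, then $G_{B(y,20r)}(x,w)\gtrsim R^{2-d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
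Take $y=0$. We treat $\omega$ and its one-site modifications together, by counting the modified site as a defect and leaving $\omega^\circ$ unchanged. The set $D$ of defects in $B_R$ is then $(k+1)$-sparse. Steps 1--3 concern case (S1). They use only sparsity, \eqref{eq:good} and $r\ge10s_2$.

\emph{Step 1: inserting the defects.} Let $A_w$ be the kernels of the environment equal to $\omega$ on $B_R$ and to $\omega_0$ elsewhere. Fix $w\in B_{2R/3}$. By \eqref{eq:rep},
\begin{equation}\label{eq:def}
A_w=A^\circ_w+\sum_{z\in D}u_zA^\circ_z+\text{const},\qquad u_z:=(\omega^\circ(z)-\omega(z))\cdot\nabla A_w(z).
\end{equation}
Let $W_*(x):=(s_0+|x|)^{1-d}$ and $u:=\max_{z\in D}|u_z|/W_*(z-w)$. We claim that $u\lesssim\Theta_w$.

Fix $x\in D$. Among the $k+2$ numbers $s=N,N^3,\dots,N^{2k+3}$, there is one such that no $z\in D$ satisfies $s/N<|z-x|\le Ns$. Put $B:=B(x,s)$. By \eqref{eq:GB} and the maximum principle,
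\[
|u_x|\le\osc_BA_w\le\osc_{\partial B}A_w+\Theta_w1_{\{w\in B\}}.
\]
We expand the right side using \eqref{eq:def}. The term $A_w^\circ$ and the indicator contribute at most $C(N)\Theta_wW_*(x-w)$. In the rest of this paragraph, implicit constants do not depend on $N$. By \eqref{eq:a} and \eqref{eq:good},
\[
\osc_{\partial B}A^\circ_z\lesssim\begin{cases}1/N&\text{if }|z-x|\le s/N,\\ sW(z-x)&\text{if }|z-x|>Ns.\end{cases}
\]
In the first case $W_*(z-w)\lesssim W_*(x-w)$. In the second case,
\[
W(z-x)W_*(z-w)\lesssim W_*(x-w)\,[W(z-x)+W_*(z-w)].
\]
By sparsity, the sum of $s[W(z-x)+W_*(z-w)]$ over the points $z\in D$ of the second kind is at most $2(k+1)/N+2s_0/s_2$. Taking $s_2\ge Ns_0$, we obtain $u\le C(N)\Theta_w+Cu/N$. This proves the claim if $N$ is large.

Put $J(x):=\sum_{z\in D}W(x-z)$, so that $J\le k+2$ on $B_{2R}$. By \eqref{eq:W}, \eqref{eq:good} and \eqref{eq:def}, for $x\in B_{2R}$,
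\begin{equation}\label{eq:Agrad}
|\nabla(A_w-a_w)(x)|\le\big[N^{-1}+C(N)\Theta_w(J(x)+J(w))\big]W(x-w).
\end{equation}
In particular $|\nabla A_w(x)|\lesssim\Theta_wW(x-w)$. The upper bound in (iii) follows from \eqref{eq:GB}, by summing this gradient along paths of length $O(R)$ which stay at distance $\gtrsim|x-w|$ from $w$.

\emph{Step 2: Harnack's inequality.} Let $w\in B_{2R/3}$ be clear. We claim that, for $v,v'\in B_R$,
\begin{equation}\label{eq:two}
A_w(v')-A_w(v)\asymp R^{2-d}\qquad\text{if }|v-w|\ge r/2\text{ and }|v'-w|\ge|v-w|+r .
\end{equation}
This holds for $a_w$, by \eqref{eq:a}. Join $v$ to $v'$ by $O(1)$ lattice segments which lie in $B_{2R}$, at distance $\gtrsim R$ from $w$. At clear sites $J\lesssim1/s_1$. A segment of length $s_2$ contains $O(s_1)$ sites which are not clear. Hence, by \eqref{eq:Agrad}, the increment of $A_w-a_w$ along the path is at most
\[
\big[C/N+C(N)(1/s_1+s_1/s_2)\big]R^{2-d}.
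\]
Choosing $N$, $s_1$ and $s_2$ large in turn gives \eqref{eq:two}. By \eqref{eq:GB}, this yields the lower bound in (iii) when $r/2\le|x-w|\le2r$. The minimum principle extends it to $|x-w|<r/2$.

Now let $x$ and $h$ be as in (i). Consider the connected components of the $(s_1+1)$-neighborhood of $D$. Form $F$ by adding to $B(x,2r)$ the components which meet it, and form $F'$ from $B(x,10r)$ in the same way. By \eqref{eq:diam}, the radii grow by at most $s_2$. Both endpoints of any edge leaving $F$ or $F'$ are clear. The function
\[
\tilde h(v):=E_{v,\omega}\big[h(X_{H_F});\,H_F<T_{F'}\big]
\]
equals $h$ on $F$, is at most $h$ on $F'$, and vanishes off $F'$. Hence $L\tilde h=\mu'-\mu$, where $\mu\ge0$ is carried by the inner boundary of $F$ and $\mu'\ge0$ by $\partial F'$. Denote their total masses by $\|\mu\|$ and $\|\mu'\|$.

By \eqref{eq:rep}, $\tilde h=\sum_w(\mu'-\mu)(w)A_w+\text{const}$. Evaluate this at two points at distances about $20r$ and $50r$ from $x$, where $\tilde h=0$. Then \eqref{eq:two} gives $\|\mu'\|\lesssim\|\mu\|$. Consequently $|\nabla h|\lesssim\|\mu\|R^{1-d}$ on $B(x,r)$. On the same ball, $h=\sum_wG_{F'}(\cdot,w)\mu(w)\gtrsim\|\mu\|R^{2-d}$, by \eqref{eq:GB} and \eqref{eq:two}. Therefore
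\begin{equation}\label{eq:harn}
\max_{B(x,r)}|\nabla h|\lesssim R^{-1}\min_{B(x,r)}h,
\end{equation}
which implies (i).

\emph{Step 3: the environment outside $B_R$.} Let $w\in B_{r/2}$. The function $h:=K_w-A_w$ is harmonic in $B_R$. Every path from $S_2:=\partial B_{11r}$ to $w$ meets $S_1:=\partial B_{3r/4}$, so $\min_{S_1}K_w\le\min_{S_2}K_w$. The oscillation of $A_w$ on $S_1\cup S_2$ is $O(\Theta_wR^{2-d})$. Thus $\min_{S_1}h-\min_{S_2}h\lesssim\Theta_wR^{2-d}$. Applying \eqref{eq:harn} to $h-\min_{S_2}h$, we get
\begin{equation}\label{eq:out}
|\nabla(K_w-A_w)|\lesssim\Theta_wR^{1-d}\qquad\text{on }B_r .
\end{equation}
This proves (ii).

\emph{Step 4: case (S2).} Now $R$ is a constant and $|D|\le k+1$. For any $x$ and $t$, one of the shells of the balls $B(x,t+j\sqrt d)$, $0\le j\le k+1$, avoids $D$. A nonnegative harmonic function has comparable values on any connected subset of $B_R\setminus D$ on which it is harmonic. So (i) follows from Lemma \ref{lem:timar} and the maximum principle.

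Take two such shells around $w$, with $t=k+2$ and $t=22r$. They are joined by each of the lines $w+je_2+\Z e_1$, $1\le j\le k+2$, and one of these lines avoids $D$. So $K_w$ has comparable values on the two shells. By \eqref{eq:GB}, its minimum on the inner shell is at most $\Theta_w$. As $K_w$ is subharmonic, $K_w\lesssim\Theta_w$ on $B_{21r}$. This gives (ii) and the upper bound in (iii).

Finally, the walk started at $x\in B_r$ hits a defect-free shell around $w$ with $t=2r$ before leaving $B_{20r}$. If $w$ is clear, the walk can then reach $w$ along this shell, one of the above lines and a segment parallel to $e_2$, without meeting $D$. This gives the lower bound in (iii).
\end{proof}

\subsection{The weighted local drift}
In this subsection and the next we make an additional assumption, which is removed in Section \ref{sec:concl}.
\begin{enumerate}
\item[(F)] The environment is uniformly elliptic. Outside some finite set it is deterministic, with $\vec d(x)\cdot\ell\ge\lambda_0>0$.
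\end{enumerate}
Neither the ellipticity constant nor the finite set will enter our estimates. Under (F), all the environments considered below are transient. Put
\[
\theta:=\min\{1/R,\lambda_0/4\},\qquad\nu(x):=e^{-2\theta|x|},\qquad G(\nu,z):=\sum_x\nu(x)G(x,z).
\]
Write $P_{\nu,\omega}:=\sum_x\nu(x)P_{x,\omega}$. The quantity
\[
\Gamma_y:=R^{2-d}\,\frac{P_{\nu,\omega}(H_{B(y,r)}<\infty)}{\max_{x\in\partial B(y,20r)}P_{x,\omega}(H_{B(y,r)}=\infty)}
\]
does not depend on the environment in $B(y,r)$. Since $\theta\le1/R$, it satisfies $\Gamma_y\gtrsim R^2\nu(y)$.

\begin{lemma}\label{lem:occ}
Let $y$ be good and $z\in B(y,r/2)$. Then $G(\nu,z)\lesssim\Theta_z\Gamma_y$. If $z$ is clear, then $G(\nu,z)\gtrsim\Gamma_y$.
\end{lemma}

\begin{proof}
Consider the successive excursions which start at a visit to $B(y,r)$ and end at the next exit from $B(y,20r)$. Let $\psi(x):=P_{x,\omega}(H_{B(y,r)}=\infty)$. If there is an excursion, there is exactly one last excursion. So $P_{\nu,\omega}(H_{B(y,r)}<\infty)$ is the expected sum of $\psi$ over the endpoints of the excursions. By Proposition \ref{prop:local}(i), applied $O(1)$ times, $\psi$ has comparable values on $\partial B(y,20r)$. The expected number of excursions is therefore $\asymp R^{d-2}\Gamma_y$.

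Now apply Proposition \ref{prop:local}(iii) to each excursion. For the upper bound, note that an excursion which does not start at time $0$ starts at distance $\gtrsim R$ from $z$. Those which start at time $0$ contribute $O(\Theta_zR^2\nu(y))$ in total.
\end{proof}

Let $\bar b(w)$ be the vector $b(w)$ of the environment $\bo$, and put $b_*:=\be+\lambda_*l_R+R^{1-d}$.

\begin{lemma}\label{lem:mean}
We have $|\bar b(w)-\one|\lesssim b_*$. If $\omega=\bo$ on $B(w,t)$ with $0\le t\le R$, then $|b(w)-\bar b(w)|\lesssim(1+t)^{1-d}$.
\end{lemma}

\begin{proof}
Both vectors are bounded, so we may assume (S1) and $t\ge10^4s_2$. Apply \eqref{eq:det} to $\bo$, with $p=0$ and with $t$ in place of $R$. It shows that $w$ is good at scale $t$, for both $\omega$ and $\bo$, with the same kernels $A_w$. The second claim now follows from \eqref{eq:out}. The first follows from \eqref{eq:det} and \eqref{eq:out} with $t=R$.
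\end{proof}

The next lemma bounds the influence of one site, even if its value creates a trap.

\begin{lemma}\label{lem:one}
Fix an environment for which $y$ is good. Let $z\ne w$ be sites of $B(y,r/2)$ such that $\omega(z)=\bo(z)$ and $B(w,s_0)$ contains no defect. Let $\delta$ have the law of $\delta(z)$. Then the coefficient $\chi$ in \eqref{eq:rank} satisfies
\[
\Theta_z|\chi|\lesssim W(z-w)|\delta|,\qquad\Theta_z|\E\chi|\lesssim\sigma^2\,W(z-w)\,|b(z)-\one| .
\]
\end{lemma}

\begin{proof}
First let $\delta$ be any vector for which $\bo(z)+\delta$ is an elliptic probability vector. The site $w$ is tame before and after the change. By \eqref{eq:GB}, the oscillation of $K_z$ on $B(z,s_0+1)$ is at least $\Theta_z$. So \eqref{eq:rank} and Proposition \ref{prop:local}(ii) give
\[
\Theta_z|\chi|\le\osc_{B(z,s_0+1)}(K'_w-K_w)\lesssim W(z-w).
\]
The denominator of $\chi$ is at most $4d$, and its numerator is linear in $\delta$. Every $\delta$ with $\delta\cdot\one=0$ and $|\delta|<\frac1{4d}$ is allowed. Hence the numerator is $O(|\delta|W(z-w)/\Theta_z)$. If $|\delta|\le c$, the denominator is at least $\frac12$ and the first claim follows. If $|\delta|>c$, it follows from the display.

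For the second claim, note that $\chi+\chi\,\delta\cdot(b(z)-\one)$ is linear in $\delta$, and so has mean zero.
\end{proof}

We now define the sites at which visits will be counted. Fix $y$, and list $B(y,r/2)\setminus\{y\}$ as $z_1,\dots,z_m$, in order of \emph{non-increasing} distance from $y$. For $0\le n\le m$, let $\omega^n$ be obtained from $\omega$ by replacing its values at $y,z_{n+1},\dots,z_m$ by their means.

Let $\cH_y$ be the event that all sites of $Q(y,2R+1)$ are good for $\omega$, and that $y$ is good for every $\omega^n$. Let $\PP_y$ and $\E_y$ denote conditioning on the environment outside $B(y,r/2)$. Call $y$ \emph{very good} if $\cH_y$ holds and $\PP_y(\cH_y^c)\le\sigma^5$. This depends only on the environment in $Q(y,4R)$. Proposition \ref{prop:prob} applies to each $\omega^n$, so by Markov's inequality
\begin{equation}\label{eq:vg}
\PP(y\text{ is not very good})\lesssim R^d\sigma^{20d-5}.
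\end{equation}

Let $\cU$ be the infinite connected component of the set of good sites. Call $y$ \emph{regular} if it is very good, tame and in $\cU$, and let $\cR$ be the set of regular sites. By (F) and \eqref{eq:vg}, $\cU$ is well defined, and $\cR$ a.s.\ contains all sites outside a deterministic finite set.

Let $\cO_y$ be the event that $\PP_y(\cH_y^c)\le\sigma^5$ and that some infinite self-avoiding path of good sites starts in $Q(y,2R+1)$ and avoids $Q(y,2R)$. It is determined by the environment outside $B(y,r/2)$, and
\[
\{y\in\cR\}=\cO_y\cap\cH_y\cap\{y\text{ is tame}\}.
\]
Define
\[
g(y):=\E[G(\nu,y);\,y\in\cR],\qquad \vec v(y):=\frac{\E[G(\nu,y)\,\vec d(y);\,y\in\cR]}{g(y)} .
\]
Under $\PP_y$, the site $y$ is clear with probability $1-O(p)$. So Lemma \ref{lem:occ} gives
\begin{equation}\label{eq:g}
g(y)\asymp\E[\Gamma_y;\,\cO_y].
\end{equation}

Let $\zeta$ be the first $n$ such that $y$ is not good for $\omega^n$, or $z_n$ is a defect in $B(y,s_0)$. Set $\zeta=\infty$ if there is no such $n$. Using the superscript $n$ for quantities computed in $\omega^n$, put
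\[
U_n:=G^{n\wedge\zeta}(\nu,y)/\Gamma_y,\qquad\beta_n:=b^{n\wedge\zeta}(y)-b^0(y).
\]
Denote their increments by $\Delta U_n$ and $\Delta\beta_n$, and set
\begin{equation}\label{eq:kappa}
\kappa_y:=\frac1{g(y)}\,\E\Big[\Gamma_y\sum_{n=1}^m\Delta U_n\,\Delta\beta_n;\,\cO_y\Big]\in\R^V .
\end{equation}

\begin{proposition}\label{prop:drift}
For every $y$ we have $|\kappa_y|\lesssim\sigma^2$ and
\[
\vec v(y)=\E\,\vec d(y)-\E\Big[\vec d(y)\;\big(\delta(y)\cdot(\bar b(y)-\one+\kappa_y)\big)\Big]+O(\cE),
\]
where
\[
\cE:=\sigma^2\big(R^{1-d}+\sigma b_*+\sigma^{5/2}+\sigma^2R^{-1/2}\big)+p(\sigma^2+p)+(\sigma^2+b_*^2)\,\E|\delta(y)|^3 .
\]
\end{proposition}

\begin{proof}
We work under $\PP_y$, on the event $\cO_y$. Then $\Gamma_y$ is a constant, $y$ is good for $\omega^0$, and $\PP_y(\zeta<\infty)\lesssim p+\sigma^5$.

\emph{Step 1: averaging over the sites other than $y$.} Put $W_n:=W(z_n-y)$ and $j_n:=|b^{n-1}(z_n)-\one|\,1_{\{\zeta\ge n\}}$, so that $j_n\lesssim1$. Let $\E^{n-1}$ denote conditioning on $\omega^{n-1}$. By \eqref{eq:rank}, Proposition \ref{prop:local}(ii) and Lemmas \ref{lem:occ} and \ref{lem:one},
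\begin{equation}\label{eq:incr}
\begin{aligned}
|\Delta U_n|&\lesssim W_n|\delta(z_n)|,\qquad&|\E^{n-1}\Delta U_n|&\lesssim\sigma^2W_nj_n,\\
|\Delta\beta_n|&\lesssim W_n^2|\delta(z_n)|,&|\E^{n-1}\Delta\beta_n|&\lesssim\sigma^2W_n^2j_n .
\end{aligned}
\end{equation}
The factors $\Theta_{z_n}$ have cancelled. Since $\sum W^3<\infty$, \eqref{eq:g} gives $|\kappa_y|\lesssim\sigma^2$. Lemma \ref{lem:occ} and the first bound in \eqref{eq:incr} give $U_n\lesssim1$ for all $n$. Moreover, $\beta_n=M_n+O(\sigma^2\log R)$ for a martingale $M$. By our ordering of the sites,
\[
(\E_y|M_n|^2)^{1/2}\lesssim\sigma\Big(\sum_{i\le n}W_i^4\Big)^{1/2}\lesssim\frac{\sigma}{|z_n-y|}.
\]

Let $t_n:=r/2-|z_n-y|$. We claim that
\[
\E_yj_n\lesssim\sigma+b_*+(1+t_n)^{-1}.
\]
This is trivial if $t_n\le s_0$. Otherwise, Lemma \ref{lem:mean} gives $|b^0(z_n)-\one|\lesssim b_*+(1+t_n)^{-1}$. Stop the process $(b^i(z_n)-b^0(z_n))_{i<n}$ when $y$ ceases to be good or a defect appears in $B(z_n,s_0)$. This happens with probability $O(p+\sigma^5)$. By Lemma \ref{lem:one} with $w=z_n$, the stopped process is a martingale of $L^2$ norm $O(\sigma)$ plus a term $O(\sigma^2\log R)$. The claim follows.

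Now write $U_m\beta_m=\sum_n(\Delta U_n\Delta\beta_n+U_{n-1}\Delta\beta_n+\beta_{n-1}\Delta U_n)$. By \eqref{eq:incr}, the expectation of the sum of the last two terms is at most a constant times
\[
\sigma^2\sum_nW_n^2\,\E_yj_n+\sigma^3\sum_n\frac{W_n}{|z_n-y|}+\sigma^4\log R\sum_nW_n\,\E_yj_n .
\]
By the claim, this is at most a constant times
\[
\sigma^2(\sigma+b_*+R^{-1})\log R+\sigma^4\big(R(\sigma+b_*)+\log R\big)\log R .
\]
Put $b:=b^{m\wedge\zeta}(y)$. Using $R\le\sigma^{-9/4}$, and the bound $|b^0(y)-\bar b(y)|\lesssim R^{1-d}$ from Lemma \ref{lem:mean}, we conclude that $\E_y|b-\one|^2\lesssim\sigma^2+b_*^2$ and
\begin{equation}\label{eq:Ub}
\begin{split}
\E_y[U_m(b-\one)]={}&(\bar b(y)-\one)\,\E_yU_m+\sum_n\E_y[\Delta U_n\Delta\beta_n]\\
&+O\big(R^{1-d}+\sigma^{3/2}(\sigma+b_*)+\sigma^2R^{-1/2}\big).
\end{split}
\end{equation}

\emph{Step 2: averaging over the site $y$.} Write $\delta=\delta(y)$. By \eqref{eq:rank},
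\[
G(\nu,y)=\frac{G^m(\nu,y)}{1+\delta\cdot b^m(y)}.
\]
If $y$ is tame, the denominator is bounded below. This is clear if $y$ is not a defect. If $B(y,s_0)\setminus\{y\}$ contains no defect, the values of $K^m_y$ at the neighbors of $y$ are comparable. All entries of $b^m(y)$ are then bounded below, and so is $1+\delta\cdot b^m(y)=\omega(y)\cdot b^m(y)$.

Let $\mathcal A\supset\cH_y$ be the event that $y$ is good for every $\omega^n$. It does not depend on $\delta$. If $\mathcal A$ holds and $y$ is tame, then $G(\nu,y)\lesssim G^m(\nu,y)\lesssim\Gamma_y$. So, in computing
\[
I:=\Gamma_y^{-1}\,\E_y[G(\nu,y)\,\delta;\,y\in\cR],
\]
we may replace $\cH_y$ by $\mathcal A$ at a cost $O(\sigma^5)$. There are then two cases.

With probability $O(p)$, there is exactly one defect in $B(y,s_0)\setminus\{y\}$. In this case $y$ is tame if and only if $|\delta|\le\tau$. The average over $\delta$ of $\delta1_{\{|\delta|\le\tau\}}/(1+\delta\cdot b^m(y))$ is $O(\sigma^2+p)$. So this case contributes $O(p(\sigma^2+p))$ to $I$.

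The other case is the event $\{\zeta=\infty\}$. There $y$ is tame for every $\delta$, and
\[
\frac{\delta}{1+\delta\cdot b}=\delta-\delta\,\big(\delta\cdot(b-\one)\big)+O\big(|\delta|^3|b-\one|^2\big).
\]
Let $\Sigma$ be the covariance matrix of $\delta$. We average over $\delta$ and then drop the restriction $\zeta=\infty$, which gives
\[
I=-\Sigma\,\E_y[U_m(b-\one)]+O\big(\sigma^5+p(\sigma^2+p)+(\sigma^2+b_*^2)\,\E|\delta|^3\big).
\]
In the same way,
\begin{equation}\label{eq:gU}
\Gamma_y^{-1}\,\E_y[G(\nu,y);\,y\in\cR]=\E_yU_m+O(\sigma).
\end{equation}
Insert \eqref{eq:Ub} and \eqref{eq:gU} in the formula for $I$, multiply by $\Gamma_y$ and integrate over $\cO_y$. By \eqref{eq:g},
\[
g(y)^{-1}\,\E[G(\nu,y)\,\delta;\,y\in\cR]=-\Sigma\,(\bar b(y)-\one+\kappa_y)+O(\cE).
\]
Since $\vec d(y)=\E\,\vec d(y)+\sum_e\delta(y,e)e$, the proposition follows.
\end{proof}

\subsection{Controlling the irregular sites}
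We next show that a positive weighted drift at regular sites is enough to prevent backtracking. Put $f(x):=e^{-\theta x\cdot\ell}$.

\begin{proposition}\label{prop:kal}
There is $C_3=C_3(d)$ with the following property. Assume (F) with $\lambda_0\ge C_3(p^2+\sigma^5)$, and suppose that $\vec v(y)\cdot\ell\ge\lambda_0$ for all $y$. Then $E_0[\sup_nf(X_n)]$ is bounded by a constant depending only on $d$, $R$ and $\lambda_0$.
\end{proposition}

Consider the paths from $x$ which have at least one interior vertex, and all of whose interior vertices are irregular. Let $\rho(x)$ be the largest distance from $x$ to the endpoint of such a path, with $\rho(x)=0$ if there is none.

\begin{lemma}\label{lem:peierls}
We have $\sup_x\E\,e^{\theta\rho(x)}\lesssim1$ and
\[
\sum_yf(y)\,\E\big[G(\nu,y)\rho(y)e^{\theta\rho(y)};\,y\in\cR\big]\lesssim(p^2+\sigma^5)\sum_yf(y)g(y).
\]
\end{lemma}

\begin{proof}
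Let $y\in\cR$. Suppose first that all sites of $B(y,s_2)$ are very good. They then belong to $\cU$, so the irregular ones among them are not tame. By \eqref{eq:diam}, $\rho(y)\le s_2$. Moreover, $\rho(y)=0$ unless $B(y,s_0+1)$ contains two defects, which has $\PP_y$-probability $O(p^2)$. By Lemma \ref{lem:occ} and \eqref{eq:g}, this case contributes $O(p^2f(y)g(y))$. From now on, suppose that some site of $B(y,s_2)$ is not very good.

\emph{Step 1: clusters.} Let $\cB$ be the set of $i\in R\Z^d$ such that $Q(i,R)$ contains a site which is not very good. For $\cC\subset R\Z^d$ write $\cC^t:=\bigcup_{i\in\cC}Q(i,t)$. The $*$-connected component of $\cB^{30R}$ containing $y$ has the form $\cC^{30R}$, where $\cC$ is the set of points of $\cB$ in it. We call $\cC$ the \emph{cluster} of $y$, and put $n:=|\cC|$. Note that $y\in\cC^{2R}$.

A cluster is connected by steps of length $O(R)$. So there are at most $C^n$ possible clusters of size $n$ within distance $O(nR)$ of a given site. The event $\{\cC\subset\cB\}$ depends only on the environment in $Z:=\cC^{5R}$. By \eqref{eq:vg} and independence,
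\begin{equation}\label{eq:pi}
\PP(\cC\subset\cB)\le\pi^{\lceil n/11^d\rceil},\qquad\pi:=CR^{2d}\sigma^{20d-5}.
\end{equation}

Let $S$ be the shell of $\cC^{30R}$. It is connected and disjoint from $\cB^{30R}$. The infinite good path from $y$ meets it. Hence all sites within distance $10R$ of $S$ are very good and belong to $\cU$. By \eqref{eq:diam}, a path of irregular sites starting next to $y$ cannot reach $S$. Thus $\rho(y)\lesssim nR$.

This already gives the first claim. If $\rho(x)>5s_2$, some component of $\Z^d\setminus\cR$ within distance $1$ of $x$ has diameter at least $\rho(x)-2$. It has a regular neighbor $y$, and $\rho(y)\ge(\rho(x)-2)/2>s_2$. The cluster of $y$ therefore satisfies $\rho(x)\lesssim nR$ and lies within distance $O(nR)$ of $x$. Hence $\E\,e^{\theta\rho(x)}\le C+\sum_nC^n\pi^{\lceil n/11^d\rceil}\lesssim1$.

\emph{Step 2: resampling a cluster.} Fix $\cC$. Let $x_*$ be a point of $S$ with maximal first coordinate, and let $y_*:=x_*+3Re_1$. Let $\omega'$ be obtained from $\omega$ by resampling the sites of $Z$ independently, and use primes for quantities computed in $\omega'$. We claim that, if $y\in\cR$ has cluster $\cC$, then
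\begin{equation}\label{eq:resample}
G(\nu,y)\le C^n\sum_{w\in B(y_*,r/4)}G'(\nu,w)\,1_{\{w\in\cR'\}} .
\end{equation}

Follow the infinite good path from $y$ until it meets $S$. By Lemma \ref{lem:timar}, each of its excursions into a finite component of $\Z^d\setminus\cC^{30R}$ can be replaced by a path of sites $*$-adjacent to $\cC^{30R}$, and such sites are good. Continue along $S$ to $x_*$, and then straight to $y_*$. This gives a good path inside $\cC^{34R}$.

Cover $\cC^{34R}$ by $O(n)$ sets of diameter $r/4$. By jumping to the last visit of each set that the path enters, we extract $O(n)$ good sites leading from $y$ to $y_*$ in steps of length at most $r/4$. Choose a clear site within distance $r/4$ of each. Repeated use of Lemma \ref{lem:occ} gives $G(\nu,y)\le C^nG(\nu,w)$ for a clear site $w\in B(y_*,r/4)$.

This site is regular for $\omega'$. Indeed, resampling $Z$ does not affect the status of the sites within distance $10R$ of $S$. Nor does it affect the infinite good path from $y$ after its last visit to $S$.

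It remains to compare $G(\nu,w)$ with $G'(\nu,w)$. Let $\varphi(x)$ be the expected number of visits to $w$ before $H_Z$, starting from $x$, and let $\psi(x):=P_{x,\omega}(H_Z=\infty)$. These functions, and the number $P_{\nu,\omega}(H_Z<\infty)$, are the same for $\omega$ and $\omega'$. Both functions are positive and harmonic in $B(x,11r)$ for each $x\in S$. By Proposition \ref{prop:local}(i) and the same chaining, each varies on $S$ by a factor at most $C^n$.

Consider the successive arrivals of the walk at $S$ after visits to $Z$. Every path from $Z$ to $w$ meets $S$. So $G(\nu,w)-\sum_x\nu(x)\varphi(x)$ is the expected sum of $\varphi$ over the arrival points. By transience, $P_{\nu,\omega}(H_Z<\infty)$ is the expected sum of $\psi$ over the same points. The ratio of these two quantities thus lies between $\min_S\varphi/\psi$ and $\max_S\varphi/\psi$, in $\omega$ and in $\omega'$ alike. Hence $G(\nu,w)\le C^nG'(\nu,w)$, which proves \eqref{eq:resample}.

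\emph{Step 3: summation.} The environment $\omega'$ has law $\PP$ and is independent of $\{\cC\subset\cB\}$. By \eqref{eq:pi} and \eqref{eq:resample},
\[
\E[G(\nu,y);\,y\in\cR\text{ has cluster }\cC]\le C^n\pi^{\lceil n/11^d\rceil}\sum_{w\in B(y_*,r/4)}g(w).
\]
On this event $\rho(y)e^{\theta\rho(y)}\le C^nR$, and $f(y)\le C^nf(w)$ for each $w$ in the sum. For given $w$ and $n$ there are at most $C^nR^d$ pairs $(y,\cC)$. So the total contribution is at most $\sum_wf(w)g(w)$ times
\[
R^{d+1}\sum_{n\ge1}C^n\pi^{\lceil n/11^d\rceil}\lesssim R^{3d+1}\sigma^{20d-5}\le\sigma^5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kal}]
We have $Lf(y)\le\theta\,(\theta-\vec d(y)\cdot\ell)f(y)$. Outside the finite set in (F), this is at most $-\theta\lambda_0f(y)/2$. On that set, $G(y,y)$ is bounded uniformly in $\omega$. Dynkin's formula therefore shows that $\sum_yG(\nu,y)f(y)$ is bounded uniformly in $\omega$. In particular $\sum_yf(y)g(y)<\infty$.

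Let $\tilde f(x):=E_{x,\omega}[f(X_{H_\cR})]$. This function is harmonic off $\cR$, and $0\le\tilde f\le fe^{\theta(\rho+1)}$. On $\cR$ it satisfies $L\tilde f\le Lf+2\theta\rho e^{\theta\rho}f$. Dynkin's formula gives
\[
0\le\sum_x\nu(x)\tilde f(x)+\sum_{y\in\cR}G(\nu,y)L\tilde f(y).
\]
Taking expectations and using Lemma \ref{lem:peierls}, we find
\[
\theta\big(\lambda_0-\theta-C(p^2+\sigma^5)\big)\sum_yf(y)g(y)\lesssim\sum_x\nu(x)f(x)\lesssim\theta^{-d}.
\]
If $C_3$ is large, it follows that $\sum_yf(y)g(y)\lesssim\theta^{-d-1}/\lambda_0$.

Finally, $\sup_nf(X_n)$ is at most the sum of $f(X_n)e^{\theta(\rho(X_n)+1)}$ over $n=0$ and the times $n$ at which $X_n\in\cR$. By Lemma \ref{lem:peierls}, the integral of this sum under $\E P_{\nu,\omega}$ is $O(\theta^{-d}+\sum_yf(y)g(y))$. Since $\nu(0)=1$, this proves the proposition.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:concl}
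Suppose that $\lambda(\ell)>C_1\Lambda$. If $\sigma=0$, then $e^{-2\theta X_n\cdot\ell}$ is a supermartingale for small $\theta$, and \eqref{eq:main} follows from the maximal inequality. So let $\sigma>0$. Since $\sigma^4<1/C_1$, we have $\sigma\le\sigma_0(d,\tau_0)$ if $C_1$ is large. Take
\[
\tau:=\tau_0,\qquad p:=\sigma^2/\tau_0^2,\qquad R:=\max\big\{R_0,\lfloor c_1/(\be+\sigma^2)\rfloor\big\},
\]
with $c_1=c_1(d)$ small. Since $\lambda_*\le\be$, either (S1) or (S2) holds. Moreover, $R\le\sigma^{-9/4}$ and $1/R\asymp\be+\sigma^2$. It follows that $b_*\lesssim1$, $\sigma^2(b_*+\sigma^2)\lesssim\Lambda$ and $\cE\lesssim\Lambda$.

For $n\ge1$, consider the environment
\[
\bo(x)+(1-1/n)\,\delta(x)\,1_{\{|x|\le n\}} .
\]
It satisfies (F) with $\lambda_0:=\lambda(\ell)/2$, and it admits the same bounds $\sigma,\be,\lambda_*,p$. By Lemma \ref{lem:mean} and Proposition \ref{prop:drift}, $\vec v(y)=\E\,\vec d(y)+O(\Lambda)$ for all $y$. If $C_1$ is large, Proposition \ref{prop:kal} applies, and bounds $E_0[\sup_jf(X_j)]$ uniformly in $n$. As $n\to\infty$, the annealed law of any finite initial segment of the walk converges to that of the original walk. By monotone convergence in the length of the segment, \eqref{eq:main} follows.

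The condition $\lambda(\ell)>C_1\Lambda$ is open in $\ell$. So \eqref{eq:main} holds for all nearby directions, which gives (T). It also shows that, for each $t$, the walk a.s.\ visits only finitely many sites with $x\cdot\ell\le t$. In an elliptic environment, a walk which visits one site infinitely often a.s.\ visits every site. Hence $X_n\cdot\ell\to\infty$ a.s., and Theorem \ref{thm:main} is proved.

For Corollary \ref{cor}, let $\ell$ be the direction of $\E\,\vec d(0)$, so that $\lambda(\ell)=\lambda_*>C_2\sigma^4$. Then $\sigma^2\log(1/\lambda_*)\le4\sigma^2\log(1/\sigma)$, which is as small as we like if $C_2$ is large. So $\lambda(\ell)>C_1\Lambda$ in every dimension. Ballisticity follows as explained in Section \ref{sec:bal}. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We evaluate the correction in Proposition \ref{prop:drift} for environments taking two values. Define $\xi^+,\xi^-\in\R^V$ by
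\[
\xi^+(e):=|e\cdot e_1|-1/d,\qquad\xi^-(e):=e\cdot e_1,
\]
and put $\phi_\pm:=\xi^\pm\cdot\nabla a$. The function $\phi_+$ is even and $\phi_-$ is odd. With $h(z):=a(z+e_1)-a(z)$ and $h'(z):=h(z-e_1)$, we have $\phi_-=h+h'$ and $\phi_+=h-h'-2\cdot1_{\{0\}}$. Sum the identity
\[
4(h^3-h'^3)=(h-h')^3+3(h-h')(h+h')^2
\]
over $\Z^d$. The left side sums to zero, and $\phi_\pm(0)=0$. We obtain
\[
I_1+3I_2=-8,\qquad\text{where }I_1:=\sum_z\phi_+(z)^3,\quad I_2:=\sum_z\phi_+(z)\phi_-(z)^2 .
\]
Thus $I_1$ and $I_2$ do not both vanish. In particular $I_0:=\sum_z\phi_+(z)^2>0$, and we can fix $t\in\{\pm1,\pm2\}$ with $t(I_1-t^2I_2)>0$.

Our environments are
\[
\omega(x):=\omega_0+\varpi+\frac\lambda2\,\xi^-\pm s\,\xi,\qquad s:=\sigma/|\xi|,\qquad\lambda:=c\Lambda_0,
\]
with independent fair signs. The constant $c\le1$ is chosen below, and the other parameters are as follows.
\begin{enumerate}
\item[(a)] $\xi:=\xi^++t\xi^-$, $\ \varpi:=\alpha'\xi^+$ with $\alpha':=-\operatorname{sign}(t)\,\alpha/(8d)$, and $\Lambda_0:=\sigma^2(\alpha+\sigma^2)$.
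\item[(b)] $\xi(e):=e\cdot(e_1+e_2)$, $\ \varpi(e):=\alpha\,e\cdot e_2/2$, and $\Lambda_0:=\sigma^2\alpha\log(1/\alpha)$.
\end{enumerate}
For small $c$, these environments have the stated values of $\sigma$, $\be$ and $\E\,\vec d(0)$.

To obtain (F), fix $n\ge1$. Replace $\lambda$ by $-C_4\Lambda_0$ outside $B_n$, and delete the random term outside $B_{n+R}$. Here $C_4=C_4(d)$ is large, and
\[
R:=\lfloor\gamma/(\alpha+\sigma^2)\rfloor,\qquad\tau:=\min\{\tau_0,\,c_0/(2\gamma)\},
\]
where the constant $\gamma$ is large in case (a) and small in case (b). Below, $o(1)$ refers to $\sigma,\alpha\to0$ with $\gamma$ and $C_4$ fixed, uniformly in $n$ and $y$.

For small $\sigma$ and $\alpha$ there are no defects, so we can take $p=0$, and (S1) holds. Also $\sigma^2(b_*+\sigma^2)\lesssim\Lambda_0$, with a constant independent of $\gamma$ and $C_4$. Finally, $\cE\lesssim(1/\gamma+o(1))\Lambda_0$ in case (a), and $\cE=o(\Lambda_0)$ in case (b).

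Proposition \ref{prop:drift} gives $\vec v(y)=\E\,\vec d(y)+O(\Lambda_0)$ for all $y$. If $C_4$ is large, then $\vec v(y)\cdot e_1\le-2\Lambda_0$ for $y\notin B_n$. For $y\in B_n$, the proposition reads
\begin{equation}\label{eq:v}
\vec v(y)\cdot e_1=\lambda-s^2\big(\xi(e_1)-\xi(-e_1)\big)\;\xi\cdot\big(\bar b(y)-\one+\kappa_y\big)+O(\cE).
\end{equation}
Put $\phi:=\xi\cdot\nabla a$. By \eqref{eq:born}, \eqref{eq:det} and \eqref{eq:out},
\begin{equation}\label{eq:bbar}
\xi\cdot(\bar b(y)-\one)=-\sum_{z\in B_R}\big(\varpi\cdot\nabla a(z)\big)\big(\phi(-z)+O(\eta W(z))\big)+O\big(C_4\Lambda_0\log R+R^{1-d}\big),
\end{equation}
where $\eta=\lambda_*R+\be\log R$.

\emph{Case (a).} Here $\eta=o(1)$ and $|\phi_+(z)|\lesssim(1+|z|)^{-d}$. So \eqref{eq:bbar} gives
\[
\xi\cdot(\bar b(y)-\one)=-\alpha'I_0+O\big((1/\gamma+o(1))(\alpha+\sigma^2)\big).
\]
To compute $\kappa_y$, we claim that for each fixed $z$, uniformly over the environments $\omega^i$ for which $y$ is good,
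\[
\nabla K_y(y+z)\to\nabla a(z),\qquad\nabla K_{y+z}(y)\to\nabla a(-z),\qquad\frac{G(\nu,y+z)-G(\nu,y)}{\Gamma_y}\to0 .
\]
Translate $y$ to the origin. The environments converge uniformly to $\omega_0$, and $r\to\infty$. By Proposition \ref{prop:local}(ii) and Lemma \ref{lem:occ}, we may pass to pointwise limits along subsequences. A limit $K$ of $K_w$ satisfies $L_0K=1_{\{w\}}$, and its gradient tends to $0$ at infinity. So $\nabla(K-a_w)$ vanishes by the maximum principle. Next, we have
\[
G(\nu,x)=\nu(x)+\sum_eG(\nu,x-e)\,\omega(x-e,e),
\]
and $\nu(x)/\Gamma_y\lesssim R^{-2}$ on $B(y,r)$. So a limit of $G(\nu,\cdot)/\Gamma_y$ is a bounded harmonic function of the simple random walk, hence constant. This proves the claim.

By \eqref{eq:rank}, on $\{\zeta\ge i\}$ we have
\[
\Delta U_i\;\xi\cdot\Delta\beta_i=\chi^2\,\frac{G^{i-1}(\nu,z_i)}{\Gamma_y}\;\xi\cdot\nabla K^{i-1}_{z_i}(y).
\]
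If $z_i=y+z$ with $z$ fixed, only boundedly many steps follow the $i$-th, so $U_m=U_{i-1}+o(1)$ by \eqref{eq:incr}. By the claim, the expression above equals $s^2(\phi(z)^2\phi(-z)U_m+o(1))$. By \eqref{eq:incr}, it is always $O(\sigma^2W(z)^3)$, which is summable. Hence \eqref{eq:g}, \eqref{eq:kappa} and \eqref{eq:gU} give
\[
\xi\cdot\kappa_y=s^2\Big(\sum_z\phi(z)^2\phi(-z)+o(1)\Big)=s^2\big(I_1-t^2I_2+o(1)\big).
\]
Now \eqref{eq:v} becomes
\[
\vec v(y)\cdot e_1=\lambda-2s^2|t\alpha'|I_0-2s^4\,t(I_1-t^2I_2)+O\big((1/\gamma+o(1))\Lambda_0\big).
\]
The two subtracted terms are positive, and their sum is $\gtrsim\Lambda_0$.

\emph{Case (b).} Here $\eta\lesssim\gamma+o(1)$ and $|\kappa_y|\lesssim\sigma^2\le\alpha$. Put $\psi_i(z):=a(z+e_i)-a(z-e_i)$. Then $\phi=\psi_1+\psi_2$ is odd, and $\varpi\cdot\nabla a=\alpha\psi_2/2$. By symmetry $\sum_{B_R}\psi_1\psi_2=0$, and by \eqref{eq:a} $\sum_{B_R}\psi_2^2\asymp\log R$. For small $\gamma$, \eqref{eq:bbar} therefore gives $\xi\cdot(\bar b(y)-\one)\gtrsim\alpha\log(1/\alpha)$. So the subtracted term in \eqref{eq:v} is again $\gtrsim\Lambda_0$.

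In both cases we can now fix $\gamma$ and a small $c=c(d)$ such that, for small $\sigma$ and $\alpha$,
\[
\vec v(y)\cdot e_1\le-2c\Lambda_0\qquad\text{for all $y$ and $n$.}
\]
These estimates are uniform in $\theta\le1/R$. Since $|\vec v(y)|\le1$, the hypotheses of Proposition \ref{prop:kal} hold with $\lambda_0=c\Lambda_0\ge c\sigma^4$, for every $\ell$ with $|\ell+e_1|\le c\Lambda_0$. Letting $n\to\infty$ as in Section \ref{sec:concl}, we obtain \eqref{eq:main} for the i.i.d.\ environment and all these directions. By Section \ref{sec:bal}, the walk satisfies (T) and is ballistic in direction $-e_1$. \qed

\end{document}
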